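\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\one}{\mathbf 1}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\diam}{\operatorname{diam}}

\title[Hardy and BMO spaces for the Ornstein--Uhlenbeck operator]{Hardy and BMO Spaces for the Ornstein--Uhlenbeck Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
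\subjclass[2020]{Primary 42B30; Secondary 42B20, 42B35, 46B70}
\keywords{Ornstein--Uhlenbeck operator, Gauss measure, Hardy space, BMO space, Riesz transforms, interpolation}

\begin{document}
\begin{abstract}
We construct atomic Hardy spaces $H^1_k$, $k\ge1$, for the Gauss
measure on $\R^n$. Their atoms annihilate finitely many polynomials,
with the radial variable counted twice in the degree. Each $H^1_k$ has
a dual of BMO type and interpolates with $L^2$, and the Gaussian Riesz
transforms of order at most $k$ map it into $L^1$. No smaller number
of cancellation conditions has this last property. The space $H^1_2$
consists exactly of the integrable functions whose Riesz transforms of
orders one and two are integrable, which gives a Fefferman--Stein
theory for the Gauss measure in every dimension. We also obtain an
interpolation theorem for Bruno's Hardy space.
\end{abstract}
\maketitle

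\tableofcontents

\section{Introduction}\label{sec:intro}

The Ornstein--Uhlenbeck operator takes the place of the Laplacian in
Malliavin calculus and in the theory of Hermite expansions;
see~\cite{U}. We use the normalization
\[
 \cL=-\tfrac12\Delta+x\cdot\nabla=\tfrac12\sum_{j=1}^n\partial_j^*\partial_j,
 \qquad d\gamma(x)=\pi^{-n/2}e^{-|x|^2}\,dx,
\]
where $\partial_j^*=2x_j-\partial_j$. On $L^2(\gamma)$ the operator
$\cL$ is self-adjoint, and it multiplies a Hermite polynomial by its
degree. Its negative powers are taken to vanish on constants. The
Gaussian Riesz transforms
\[
 R_\alpha=\partial^\alpha\cL^{-|\alpha|/2},\qquad |\alpha|\ge1,
\]
and their adjoints $R_\alpha^*$ are bounded on $L^2(\gamma)$.

Their $L^p$ theory, $1<p<\infty$, goes back to Muckenhoupt~\cite{Mu}
and Meyer~\cite{Me}. Weak type $(1,1)$ holds for orders one and two
and fails for higher orders~\cite{FGS,FoS,GMST}. For recent
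dimension-free weak type bounds, see~\cite{GM}.

The theory of Hardy spaces has remained less complete. The classical
space $H^1(\R^n)$ has a simple atomic description, its dual is BMO, it
interpolates with $L^2$, and it is characterized by the Riesz
transforms~\cite{FS}. Mauceri and Meda~\cite{MM} introduced a Gaussian
space $H^1(\gamma)$ with the first three properties. Its atoms are the
constant $1$ and normalized functions of mean zero supported in
\emph{admissible} balls, that is, balls $B(c,r)$ with
\[
 r\le\rho(c):=\min\{1,1/|c|\}.
\]
However, Mauceri, Meda and Sj\"ogren~\cite{MMS1} found that
$\nabla\cL^{-1/2}$ does not map $H^1(\gamma)$ into $L^1(\gamma)$ when
$n\ge2$. This left the problem of finding a Gaussian Hardy space which
keeps the classical properties and suits the Riesz transforms; see the
introductions of~\cite{Po,Br}.

Two candidates have been proposed. Portal~\cite{Po} defined a space by
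local maximal and square functions, and stated that $\nabla\cL^{-1/2}$
maps it into $L^1(\gamma)$. We show in Proposition~\ref{prop:maximal}
that this estimate fails for the maximal function norm defined there.
Bruno~\cite{Br}, following work of Mauceri, Meda and Vallarino on
manifolds~\cite{MMV}, introduced a space $X^1(\gamma)$ whose atoms
satisfy infinitely many cancellation conditions, and proved that
$\nabla\cL^{-1/2}$ maps it into $L^1(\gamma)$. Berra, Dalmasso and
Scotto~\cite{BDS} treated the transforms of order $j$ on smaller spaces
$X^j(\gamma)$. As far as we know, no interpolation theorem, description
of the dual or Riesz transform characterization was available for these
spaces.

Our purpose is to solve this problem in every dimension. We start from
an idea of Bui and Ly~\cite{BL}. For the Laplacian with a constant
drift, they showed that atoms should annihilate the constants and the
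linear functions of the variables orthogonal to the drift. They
obtained interpolation from an operator $I-\mathcal A$, where
$\mathcal A$ preserves these moments and shifts mass towards the region
of larger density.

Near a distant point $c$, the operator $\cL$ resembles a Laplacian with
constant drift $c$. The difficulty is that the direction and the size
of the drift now vary, so that neither one fixed space of polynomials
nor translation invariance is available. We therefore attach a space
$\cP_k(c)$ to each centre. Let $z=(z_1,\dots,z_n)$ be orthonormal
coordinates with origin $c$ and first axis in the direction of $c$. The
first two spaces are
\[
 \cP_1(c)=\operatorname{span}\{1,z_2,\dots,z_n\},\qquad
 \cP_2(c)=\cP_1(c)+\operatorname{span}
 \Bigl\{z_iz_j+\delta_{ij}\frac{z_1}{|c|}:2\le i\le j\le n\Bigr\}.
\]
The space $H^1_k$ is generated by atoms on admissible balls $B(c,r)$
which annihilate $\cP_k(c)$; see Definition~\ref{def:H}. When $n=1$,
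both $H^1_1$ and $H^1_2$ equal $H^1(\gamma)$.

We first prove, for all $k\ge1$, that
\[
 [H^1_k,L^2(\gamma)]_\theta=L^{2/(2-\theta)}(\gamma),
 \qquad (H^1_k)^*=\BMO_k,
\]
where $\BMO_k$ is defined through local approximation from $\cP_k(c)$.
These are Theorems~\ref{thm:interp} and~\ref{thm:dual}. We then
establish in Theorem~\ref{thm:Riesz} the endpoint estimate
\[
 \|R_\alpha f\|_{L^1(\gamma)}\lesssim\|f\|_{H^1_k},\qquad 1\le|\alpha|\le k.
\]

The cancellation cannot be reduced. By Theorem~\ref{thm:optimal}, any
system of linear conditions on atoms which yields this estimate for
$|\alpha|=k$ must contain at least $\dim\cP_k(c)$ conditions on every
distant ball $B(c,\rho(c))$. The minimal number is thus $n$ for the
first order and $n(n+1)/2$ for the second. For $n\ge2$, the range
$|\alpha|\le k$ is sharp as well.

Next we turn to the converse estimate. First order Riesz transforms do
not characterize the atomic space of~\cite{BL}, and on the manifolds
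with spectral gap studied in~\cite{MMVV} the space which they define
has no atomic decomposition. They do not characterize any $H^1_k$
either. Nevertheless, Theorem~\ref{thm:char} gives
\[
 H^1_2=\{f\in L^1(\gamma):R_\alpha f\in L^1(\gamma)
 \text{ for }|\alpha|=1,2\}.
\]
Hence $H^1_2$ has all four classical properties listed above.

Finally, Theorem~\ref{thm:X} shows that $X^j(\gamma)\subset H^1_{2j}$.
Our endpoint estimate therefore contains those of~\cite{Br,BDS} for
$R_\alpha$ and doubles the permitted order. The same theorem gives
interpolation for $X^1(\gamma)$ and $X^2(\gamma)$.

Several ingredients have earlier sources. Besides~\cite{BL}, an
operator which is invertible on $L^p$ and creates cancellation was used
for interpolation in~\cite{MMV}. Mass was transported to the origin
along chains of admissible balls in~\cite{MMS2}. Our proof of duality
follows the plan of~\cite{BL}, where a BMO function is split into a
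smooth part and a remainder and the smooth part is then cut off.

Section~\ref{sec:spaces} contains the definitions, interpolation and
duality. The endpoint estimates and their optimality are proved in
Section~\ref{sec:Riesz}, and the characterization of $H^1_2$ in
Section~\ref{sec:char}. In Section~\ref{sec:other} we compare our
spaces with the earlier ones.

We write $L^p=L^p(\gamma)$, with norm $\|\cdot\|_p$, and
$\langle f,g\rangle=\int fg\,d\gamma$. The letter $\gamma$ also denotes
the density. Constants implicit in $\lesssim$, $\simeq$ and $O(\cdot)$
may depend on $n$ and on the orders and exponents involved.

\section{Gaussian Hardy spaces and their duals}\label{sec:spaces}

The function $\rho$ is $1$-Lipschitz, and for each $b>0$,
\begin{equation}\label{eq:local}
 \rho(x)\simeq_b\rho(c),\qquad\gamma(x)\simeq_b\gamma(c)
 \qquad\text{if }|x-c|\le b\rho(c).
\end{equation}
We put $B_c=B(c,\rho(c))$, so that $B_0$ is the unit ball. With
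$\sigma_t=(1-e^{-2t})^{1/2}$, Mehler's formula reads
\begin{equation}\label{eq:Mehler}
 e^{-t\cL}F(x)=\int F(e^{-t}x+\sigma_ty)\,d\gamma(y).
\end{equation}
Differentiating the Gaussian kernel, we get
\begin{equation}\label{eq:grad}
 |\nabla^ie^{-t\cL}F(x)|\lesssim(e^{-t}/\sigma_t)^i
 \int(1+|y|)^i|F(e^{-t}x+\sigma_ty)|\,d\gamma(y).
\end{equation}
We shall also use the relation $\partial_j\cL=(\cL+1)\partial_j$. We fix
a smooth function $\chi$ which equals $0$ on $(-\infty,1]$ and $1$ on
$[2,\infty)$.

Let $\tau$ be a $1$-Lipschitz function with $0<\tau\le\rho$. The
maximal dyadic cubes $Q$ with $\diam Q\le\frac1{100}\inf_Q\tau$ form a
locally finite partition $\cW_\tau$ of $\R^n$, and
$\diam Q\simeq\tau(c_Q)$, where $c_Q$ is the centre of $Q$. Set
$D_Q=B(c_Q,\tau(c_Q)/100)$. The balls $2D_Q$ have bounded overlap and
all their sub-balls are admissible. There is a partition of unity
$0\le\varphi_Q\in C_c^\infty(D_Q)$ with
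$|\nabla^i\varphi_Q|\lesssim\tau(c_Q)^{-i}$. We abbreviate
$\cW=\cW_\rho$ and $\rho_Q=\rho(c_Q)$. A dyadic cube contained in a
member of $\cW$ is called \emph{small}.

Fix $m\ge1$ and a small cube $Q$. For $f\in L^1$ with compact support,
let $\Pi_Qf$ be the unique function $q\one_Q$, with $q$ a polynomial of
degree at most $m$, such that $f-\Pi_Qf$ annihilates all polynomials of
degree at most $m$. Expansion in an orthonormal basis of these
polynomials in $L^2(Q,\gamma)$, together with \eqref{eq:local}, gives
\begin{equation}\label{eq:proj}
 \|\Pi_Qf\|_\infty\lesssim\lambda^m\gamma(Q)^{-1}\|f\|_1
 \qquad\text{if }\operatorname{supp}f\subset B(c_Q,\lambda\diam Q),\ \lambda\ge1.
\end{equation}
By uniqueness, $\Pi_{Q'}\Pi_Q=\Pi_{Q'}$.

We now define the spaces of polynomials. For $|c|>1$, choose an
orthogonal matrix $O$ with $Oc=|c|e_1$ and use the coordinates
$z=O(x-c)$. For $\alpha=(\alpha_1,\alpha')$ put
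$d(\alpha)=2\alpha_1+|\alpha'|$, and let
$\cQ_k(c)=\operatorname{span}\{z^\alpha:d(\alpha)\le k\}$. This space
does not depend on the choice of $O$. Set
\[
 \cP_k(c)=\begin{cases}
 \cQ_k(c),&k\text{ odd},\\
 \{p\in\cQ_k(c):(\cL^{k/2}p)(c)=0\},&k\text{ even}.
 \end{cases}
\]
For an admissible ball $B=B(c,r)$, we put $\cP_k(B)=\cP_k(c)$ if
$|c|>1$, $\cP_k(B)=\C$ if $|c|\le1$ and $B\ne B_0$, and
$\cP_k(B_0)=\{0\}$. Thus $\cP_k(B)$ contains the constants unless
$B=B_0$. In the variable $\zeta=z/\rho$, where $\rho=\rho(c)=1/|c|$, we
have
\begin{equation}\label{eq:rescale}
 \rho^2\cL=-\tfrac12\Delta_\zeta+\partial_{\zeta_1}+\rho^2\zeta\cdot\nabla_\zeta.
\end{equation}

For a smooth function $G$, define
\[
 [G]_c=\rho^{k+1}\sup_{B_c}|\nabla^{k+1}G|
 +\sum_{|\alpha|\le k<d(\alpha)}\rho^{|\alpha|}|\partial_z^\alpha G(c)|
 +\rho^k|\cL^{k/2}G(c)|,
\]
the last term being omitted when $k$ is odd.

\begin{lemma}\label{lem:Taylor}
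There is $s_0=s_0(n,k)>1$ such that
\[
 \inf_{p\in\cP_k(c)}\sup_{B_c}|G-p|\lesssim[G]_c,\qquad|c|\ge s_0.
\]
\end{lemma}

\begin{proof}
Write the Taylor polynomial of $G$ of order $k$ at $c$ as $p_0+p_1$,
where $p_0\in\cQ_k(c)$ and $p_1$ contains the monomials with
$d(\alpha)>k$. The coefficients of $p_1$ in the variable $\zeta$ are
$O([G]_c)$, and so $|G-p_0|\lesssim[G]_c$ on $B_c$. This settles the
case of odd $k$.

Let $k=2j$. Since $\cL^jG(c)=\cL^j(p_0+p_1)(c)$, it follows from
\eqref{eq:rescale} that $\lambda=(\rho^2\cL)^jp_0(c)$ is $O([G]_c)$.
Also $\mu=\bigl((\rho^2\cL)^j\zeta_1^j\bigr)(c)=j!+O(\rho^2)$, which is
at least $1/2$ for large $|c|$. We take
$p=p_0-\lambda\mu^{-1}\zeta_1^j$.
\end{proof}

The next lemma explains why the radial variable is counted twice. Along
the semigroup, a radial derivative can be exchanged for one time
derivative and a Laplacian.

\begin{lemma}\label{lem:core}
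Let $1\le l\le k$, and let $W_t(x)$ be a smooth solution of
$\partial_tW=-\cL W$ on $(0,\infty)\times\R^n$ with
\begin{equation}\label{eq:W}
 |\nabla^iW_t(x)|\le C_ie^{-t}\sigma_t^{-i}(\sigma_t^{-1}+|x|)^l,\qquad i\ge0.
\end{equation}
Then, for every admissible ball $B=B(c,r)$,
\[
 \inf_{p\in\cP_k(B)}\sup_B\Bigl|\int_{r^2}^\infty t^{l/2-1}W_t\,dt-p\Bigr|\le C,
\]
where $C$ depends only on $n$, $k$ and the $C_i$.
\end{lemma}

\begin{proof}
For $B=B_0$ the integral is bounded, so let $B\ne B_0$. Put
$\rho=\rho(c)$ and $\phi(t)=t^{l/2-1}\chi(t/\rho^2)$. The integral is
$v_1+v_2$, where
\[
 v_1=\int_{r^2}^{2\rho^2}(t^{l/2-1}-\phi(t))W_t\,dt,\qquad
 v_2=\int_0^\infty\phi(t)W_t\,dt.
\]
On $B$ we have
$|\nabla v_1|\lesssim\int_{r^2}^\infty t^{-3/2}dt\lesssim1/r$. Hence
$v_1$ differs from a constant by $O(1)$ there. If $|c|<s_0$, then $v_2$
is bounded on $B$. By Lemma~\ref{lem:Taylor}, it remains to show that
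$[v_2]_c\lesssim1$ for $|c|\ge s_0$. After a rotation, $c=|c|e_1$.

For $x\in B_c$ and integers $i,m\ge0$ and $s>l$ with $2i+m\le s$,
\begin{equation}\label{eq:time}
 \int_0^\infty|\phi^{(i)}(t)|\,|\nabla^mW_t(x)|\,dt
 \lesssim\rho^{-l}\int_{\rho^2}^\infty t^{l/2-1-i}\sigma_t^{-m}e^{-t}\,dt
 \lesssim\rho^{-s}.
\end{equation}
The choice $i=0$, $m=s=k+1$ controls the first term of $[v_2]_c$.

Let $E=x\cdot\nabla=\cL+\frac12\Delta$. For any smooth $F$,
\[
 |c|^a\partial_1^aF(c)=\bigl(E(E-1)\cdots(E-a+1)F\bigr)(c),
\]
and for any multi-index $\nu$,
\[
 E\,\partial^\nu W=\bigl(-\partial_t-|\nu|+\tfrac12\Delta\bigr)\partial^\nu W.
\]
By induction, $|c|^{\alpha_1}\partial^\alpha W_t(c)$ is a linear
combination, with coefficients depending only on $\alpha$, of the terms
$\partial_t^i\Delta^{i'}\partial^{(0,\alpha')}W_t(c)$ with
$i+i'\le\alpha_1$. If $d(\alpha)>k$, we integrate by parts in $t$ and
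apply \eqref{eq:time} with $s=d(\alpha)$. This gives
$|\partial^\alpha v_2(c)|\lesssim\rho^{\alpha_1-d(\alpha)}=\rho^{-|\alpha|}$.

Finally, if $k=2j$, then $\cL^jv_2=\int\phi^{(j)}(t)W_t\,dt$. For $l<k$
this is $O(\rho^{-k})$ at $c$ by \eqref{eq:time}. For $l=k$ the function
$\phi^{(j)}$ is $O(\rho^{-2})$ and is supported in $[\rho^2,2\rho^2]$,
so the same bound holds.
\end{proof}

\subsection{Atomic spaces}

\begin{definition}\label{def:H}
An \emph{$H^1_k$-atom} is a function $a$ supported in an admissible
ball $B$ such that
\[
 \|a\|_2\le\gamma(B)^{-1/2},\qquad
 \langle a,p\rangle=0\quad\text{for all }p\in\cP_k(B).
\]
The space $H^1_k$ consists of the $L^1$-convergent sums
$f=\sum\lambda_ia_i$ of such atoms with $\sum|\lambda_i|<\infty$. Its
norm is the infimum of $\sum|\lambda_i|$.

The auxiliary space $\cH_m$ is defined in the same way, except that an
atom on a ball $B\ne B_0$ must annihilate all polynomials of degree at
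most $m$.
\end{definition}

These spaces are quotients of $\ell^1$ spaces and hence are complete.
Clearly $\cH_m\hookrightarrow H^1_k\hookrightarrow L^1$ for $m\ge k$.
Since $L^2\hookrightarrow H^1(\gamma)$ by~\cite{MMS2}, we also have
$H^1_k\hookrightarrow H^1(\gamma)$. In particular, the endpoint bounds
of~\cite{MM} for the imaginary powers of $\cL$ remain valid on $H^1_k$.

\subsection{Interpolation}

We replace the translation used in~\cite{BL} by a map of the cubes of
$\cW$ towards the origin. The resulting operator $A$ need not be a
contraction, but its spectral radius on $L^p$ is less than one.

\begin{lemma}\label{lem:S}
Let $m\ge1$. There is an operator $S$ which is bounded on $L^q$ for
$1\le q\le\infty$ and invertible on $L^p$ for $1<p<\infty$, with the
following properties.
\begin{enumerate}[label=\rm(\roman*)]
\item Let $b\in L^2$ be supported in a small cube $Q$. Suppose that
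$Q\in\cW$, or that $b$ annihilates all polynomials of degree at most
$m$. Then $Sb=\lambda a$, where $a$ is an $\cH_m$-atom and
$|\lambda|\lesssim\gamma(Q)^{1/2}\|b\|_2$.
\item If $f\in L^2$ has compact support, then so does $S^{-1}f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $Q\in\cW$ a root if $|c_Q|\le1/2$; then $Q\subset B_0$. For any
other $Q\in\cW$, let $\pi Q\in\cW$ be the cube containing
$c_Q-\rho_Qc_Q/(4|c_Q|)$. As $\diam\pi Q\le\rho_Q/80$, we have
\begin{equation}\label{eq:parent}
 Q\cup\pi Q\subset B(c_Q,\rho_Q/2),\qquad
 |c_Q|^2-|c_{\pi Q}|^2\ge\tfrac15|c_Q|\rho_Q\ge\tfrac1{10}.
\end{equation}
Define
\[
 Af=\sum_{Q\in\cW\text{ not a root}}\Pi_{\pi Q}(f\one_Q),\qquad S=I-A.
\]
For $N\ge1$ and $P\in\cW$, let $E_P$ be the union of the cubes $Q$ with
$\pi^NQ=P$. These sets are disjoint, and the identity
$\Pi_{Q'}\Pi_Q=\Pi_{Q'}$ gives
\[
 A^Nf=\sum_{P\in\cW}\Pi_P(f\one_{E_P}).
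\]
By \eqref{eq:parent}, $\rho_Q\le\rho_{\pi Q}$, and therefore
$E_P\subset B(c_P,N\rho_P)$. Moreover, the density is
$O(e^{-N/10}\gamma(c_P))$ on $E_P$. Hence
$\gamma(E_P)\lesssim N^ne^{-N/10}\gamma(P)$. From \eqref{eq:proj} and
H\"older's inequality,
\[
 \|\Pi_P(f\one_{E_P})\|_q\lesssim
 N^m\Bigl(\frac{\gamma(E_P)}{\gamma(P)}\Bigr)^{1-1/q}\|f\one_{E_P}\|_q .
\]
It follows that
$\|A^N\|_{L^q\to L^q}\lesssim N^{m+n}e^{-N(1-1/q)/10}$. Thus $S$ is
bounded, and $S^{-1}=\sum_{N\ge0}A^N$ on $L^p$ for $p>1$. If $f$ has
compact support, only finitely many $A^Nf$ are nonzero and each has
compact support. This proves (ii).

In (i), if $b$ has vanishing moments, then $Sb=b$, and we use the
admissible ball $B(c_Q,\diam Q)$. If $Q$ is a root, then again $Sb=b$,
and we use $B_0$. For any other $Q\in\cW$, the function
$Sb=b-\Pi_{\pi Q}b$ has vanishing moments and is supported in
$B_{c_Q}$. In each case the ball has measure comparable to $\gamma(Q)$.
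\end{proof}

Writing $f=\sum_{Q\in\cW}S(\one_QS^{-1}f)$ and using the Cauchy--Schwarz
inequality, we obtain
\begin{equation}\label{eq:L2}
 f=\sum\lambda_ia_i,\qquad\sum|\lambda_i|\lesssim\|f\|_2,\qquad f\in L^2,
\end{equation}
with $\cH_m$-atoms $a_i$. The sum is finite if $f$ has compact support.
In particular, $L^2$ is continuously and densely embedded in $H^1_k$.

\begin{theorem}\label{thm:interp}
Let $Y$ be a Banach space with
$\cH_m\hookrightarrow Y\hookrightarrow L^1$ for some $m$; for example,
$Y=H^1_k$. Let $1<p<q<\infty$ and $1/p=1-\theta+\theta/q$. Then
\[
 [Y,L^q]_\theta=L^p.
\]
Moreover, a sublinear operator which is bounded from $Y$ to $L^1$ and
on $L^q$ is bounded on $L^p$.
\end{theorem}

\begin{proof}
Clearly $[Y,L^q]_\theta\subset[L^1,L^q]_\theta=L^p$. For the converse,
let $f\in L^p$ and $h=S^{-1}f$. Let $M$ be the dyadic maximal operator
with respect to $\gamma$, taken over small cubes. The set
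$\Omega_i=\{Mh>2^i\}$ is a disjoint union of maximal small cubes on
which the average of $|h|$ exceeds $2^i$, and
\[
 \sum_{i\in\mathbb Z}2^{ip}\gamma(\Omega_i)\lesssim\|Mh\|_p^p\lesssim\|f\|_p^p.
\]
Put $g_i=h$ outside $\Omega_i$. On a maximal cube $Q$ of $\Omega_i$,
put $g_i=0$ if $Q\in\cW$, and $g_i=\Pi_Q(h\one_Q)$ otherwise. In the
second case the dyadic parent of $Q$ is small, so the average of $|h|$
on $Q$ is $O(2^i)$. By \eqref{eq:proj}, $|g_i|\lesssim\min\{Mh,2^i\}$.

The function $b_i=g_{i+1}-g_i=(h-g_i)-(h-g_{i+1})$ satisfies
$|b_i|\lesssim2^i\one_{\Omega_i}$, and $h=\sum b_i$ in $L^p$ by
dominated convergence. On each maximal cube of $\Omega_i$ which is not
in $\cW$, the moments of $b_i$ up to order $m$ vanish.
Lemma~\ref{lem:S} therefore gives
$\|Sb_i\|_Y\lesssim2^i\gamma(\Omega_i)$.

For a finite set $I\subset\mathbb Z$, put
$\varepsilon_I=\sum_{i\in I}2^{ip}\gamma(\Omega_i)$ and
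\[
 F(w)=\sum_{i\in I}2^{i(p(1-w)+pw/q-1)}Sb_i,\qquad0\le\operatorname{Re}w\le1.
\]
If $\operatorname{Re}w=0$, then $\|F(w)\|_Y\lesssim\varepsilon_I$. If
$\operatorname{Re}w=1$, then
\[
 \|F(w)\|_q^q\lesssim\Bigl\|\sum_{i\in I}2^{ip/q}\one_{\Omega_i}\Bigr\|_q^q
 \lesssim\varepsilon_I,
\]
since at each point the sum is comparable to its largest term. Hence
$F(\theta)=\sum_{i\in I}Sb_i$ has norm $O(\varepsilon_I^{1/p})$ in
$[Y,L^q]_\theta$. The series $f=\sum Sb_i$ thus converges in that
space, and its sum has norm $O(\|f\|_p)$.

For a sublinear operator $T$ as in the statement, the splitting
$f=Sg_i+\sum_{j\ge i}Sb_j$ yields
\[
 \gamma\{|Tf|>2^{i+1}\}\lesssim2^{-iq}\|\min\{Mh,2^i\}\|_q^q
 +2^{-i}\sum_{j\ge i}2^j\gamma(\Omega_j).
\]
Multiplying by $2^{ip}$ and summing in $i$, we get
$\|Tf\|_p\lesssim\|Mh\|_p\lesssim\|f\|_p$.
\end{proof}

\subsection{Duality}

\begin{definition}
The space $\BMO_k$ consists of the functions $g\in L^2_{\rm loc}$ for
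which
\[
 \|g\|_{\BMO_k}=\sup_{B\text{ admissible}}\ \inf_{p\in\cP_k(B)}
 \Bigl(\frac1{\gamma(B)}\int_B|g-p|^2\,d\gamma\Bigr)^{1/2}<\infty.
\]
We write $|g|_*$ for the same expression with $\cP_k(B)$ replaced by
$\C$ for every $B$.
\end{definition}

The norm $\|g\|_{\BMO_k}$ is the supremum of $|\langle a,g\rangle|$ over
all $H^1_k$-atoms. Applying \eqref{eq:L2} to compactly supported
functions, we find that
\begin{equation}\label{eq:BMOL2}
 \|g\|_2\lesssim\|g\|_{\BMO_k}\lesssim|g|_*+\|g\|_{L^2(B_0)}.
\end{equation}
By Lemma~\ref{lem:Taylor}, a smooth function $G$ satisfies
\begin{equation}\label{eq:smooth}
 \|G\|_{\BMO_k}\lesssim\sup_{|c|\ge s_0}[G]_c+\sup_{|x|\le s_0+1}|G(x)|.
\end{equation}

\begin{lemma}\label{lem:potential}
If $k$ is even, then
$\|\cL^{-k/2}F\|_{\BMO_k}\lesssim\|\rho^kF\|_\infty$.
\end{lemma}

\begin{proof}
Let $|F|\le\rho^{-k}$ and $W_t=e^{-t\cL}F-\int F\,d\gamma$. By
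\eqref{eq:grad},
\[
 |\nabla^iW_t(x)|\lesssim(e^{-t}/\sigma_t)^i(1+e^{-t}|x|)^k,\qquad i\ge0.
\]
This gives \eqref{eq:W} with $l=k$, except when $i=0$, $t\ge1$ and
$e^{-t}|x|\le1$. In that case we write
$W_t(x)=\int(W_t(x)-W_t(y))\,d\gamma(y)$ and use the bound for
$\nabla W_t$ to get $|W_t(x)|\lesssim e^{-t}(1+|x|)$.

Now $\Gamma(k/2)\cL^{-k/2}F=\int_0^\infty t^{k/2-1}W_t\,dt$. On an
admissible ball $B(c,r)$, the integral over $(0,r^2)$ is
$O(r^k\rho(c)^{-k})=O(1)$. Lemma~\ref{lem:core} takes care of the rest.
\end{proof}

\begin{lemma}\label{lem:split}
Let $\|g\|_{\BMO_k}\le1$. Then $g=h+G$, where $G$ is smooth and
\begin{enumerate}[label=\rm(\roman*)]
\item $|h|_*\lesssim1$;
\item $|\nabla^iG|\le C_{i,K}$ on each compact set $K$, with $C_{i,K}$
independent of $g$;
\item $|\partial_z^\alpha G(c)|\lesssim|c|^{|\alpha|}$ if $|c|>1$ and
$d(\alpha)>k$, where $z$ denotes the coordinates attached to $c$;
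\item $|\cL^{k/2}G|\lesssim\rho^{-k}$ if $k$ is even.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $m=k$. For $Q\in\cW$, let $q_Q$ be the polynomial with
$\Pi_Q(g\one_Q)=q_Q\one_Q$, and set $G=\sum_Q\varphi_Qq_Q$. Given $c$,
choose $p\in\cP_k(B_c)$ with $\|g-p\|_{L^2(B_c)}\le\gamma(B_c)^{1/2}$.
If $D_Q$ meets $\frac12B_c$, then $Q\subset B_c$, and \eqref{eq:proj}
applied to $(g-p)\one_Q$ gives $|q_Q-p|\lesssim1$ on $Q$. Since
$q_Q-p$ is a polynomial of degree at most $k$, it follows that
\begin{equation}\label{eq:Gp}
 |\nabla^i(G-p)|\lesssim\rho(c)^{-i}\quad\text{on }\tfrac12B_c,\qquad i\ge0.
\end{equation}
With \eqref{eq:BMOL2}, this proves (ii). Evaluation at $c$ proves (iii)
and (iv), by the definition of $\cP_k(c)$.

Properties (ii)--(iv) and \eqref{eq:smooth} show that $G$, and hence
$h=g-G$, has norm $O(1)$ in $\BMO_k$. By \eqref{eq:Gp} and a covering
of $B_c$ by boundedly many balls $\frac12B_{c'}$, we also have
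$\|h\|_{L^2(B_c)}\lesssim\gamma(B_c)^{1/2}$.

Let $B^i=2^{-i}B_c$. There are polynomials $p_i$ of degree at most $k$,
with $p_0=0$, such that $\|h-p_i\|_{L^2(B^i)}\lesssim\gamma(B^i)^{1/2}$.
Then $|p_{i+1}-p_i|\lesssim1$ on $B^{i+1}$, and so
$|\nabla(p_{i+1}-p_i)|\lesssim2^i/\rho(c)$ there. Summing, we get
$|\nabla p_i|\lesssim2^i/\rho(c)$ on $B^i$. Thus $p_i-p_i(c)=O(1)$ on
$B^i$, and (i) follows.
\end{proof}

\begin{theorem}\label{thm:dual}
For $g\in\BMO_k$, the functional $f\mapsto\langle f,g\rangle$ on $L^2$
extends to $H^1_k$ with norm $\|g\|_{\BMO_k}$, and every bounded
functional on $H^1_k$ arises in this way. Consequently,
\begin{equation}\label{eq:norming}
 \|f\|_{H^1_k}=\sup\{|\langle f,g\rangle|:\|g\|_{\BMO_k}\le1\},\qquad f\in L^2,
\end{equation}
and $[L^2,\BMO_k]_\theta=L^{2/(1-\theta)}$ for $0<\theta<1$.
\end{theorem}

\begin{proof}
By \eqref{eq:L2}, a bounded functional on $H^1_k$ is given on the dense
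subspace $L^2$ by some $g\in L^2$. Its norm is its supremum over atoms,
which is $\|g\|_{\BMO_k}$.

Conversely, call $g\in\BMO_k$ \emph{regular} if
$\sum\lambda_i\langle a_i,g\rangle=0$ for every atomic series with
$\sum\lambda_ia_i=0$ in $L^1$. A regular $g$ defines a bounded
functional on $H^1_k$, which equals $\langle f,g\rangle$ on $L^2$ by
\eqref{eq:L2} and \eqref{eq:BMOL2}. We must show that every $g$ is
regular.

Bounded functions are regular. By dominated convergence in the index
$i$, so is any $L^2_{\rm loc}$ limit of regular functions which are
uniformly bounded in $\BMO_k$. Truncating real and imaginary parts, we
see that every function with $|g|_*<\infty$ is regular. It therefore
suffices to treat the function $G$ of Lemma~\ref{lem:split}.

Let $d(\beta)\le k$, and let $a$ be the least integer with
$2a+|\beta'|>k$. Then $a>\beta_1$ and $2a+|\beta'|\le k+2$. The same
coordinate directions can be used at all points of the ray through $c$.
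We apply Lemma~\ref{lem:split}(iii) to the multi-index $(a,\beta')$ and
integrate $a-\beta_1$ times along this ray, starting from the unit
sphere. This gives
\begin{equation}\label{eq:ray}
 |\partial_z^\beta G(c)|\lesssim|c|^{2a+|\beta'|-\beta_1},\qquad|c|>1.
\end{equation}
In particular, all derivatives of $G$ have polynomial growth.

Suppose that $k$ is even. Then $G=\int G\,d\gamma+\cL^{-k/2}F$, where
$F=\cL^{k/2}G=O(\rho^{-k})$. The functions $\cL^{-k/2}(F\one_{B(0,R)})$
converge to $\cL^{-k/2}F$ in $L^2$ as $R\to\infty$, and they are
uniformly bounded in $\BMO_k$ by Lemma~\ref{lem:potential}. Each of
them is Lipschitz by \eqref{eq:grad}, and hence regular. So $G$ is
regular.

Suppose that $k$ is odd. Let $G_R(x)=(1-\chi(|x|/R))G(x)$ for $R\ge1$.
The derivatives of order $i$ of the cutoff are $O(|x|^{-i})$ uniformly
in $R$. For $d(\alpha)>k$ and $|c|>1$, the Leibniz rule bounds
$|\partial_z^\alpha G_R(c)|$ by a sum of terms
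$C|c|^{-|\alpha-\beta|}|\partial^\beta_zG(c)|$ with $\beta\le\alpha$.
Those with $d(\beta)>k$ are $O(|c|^{|\alpha|})$. By \eqref{eq:ray}, each
of the others is $O(|c|^\kappa)$ with
\[
 \kappa=2a+|\beta'|-\alpha_1-|\alpha'-\beta'|.
\]
If $\beta'=\alpha'$, then $a\le\alpha_1$ and so $\kappa\le|\alpha|$.
Otherwise $\kappa\le k+1-\alpha_1\le d(\alpha)-\alpha_1=|\alpha|$. By
\eqref{eq:smooth}, the bounded functions $G_R$ are uniformly bounded in
$\BMO_k$, and again $G$ is regular.

Formula \eqref{eq:norming} now follows from the Hahn--Banach theorem.
The last assertion follows from Theorem~\ref{thm:interp} and the
duality theorem for the complex method
\cite[Corollary~4.5.2]{BeLo}, since $L^2$ is reflexive and dense in
$H^1_k$.
\end{proof}

\section{Endpoint estimates for the Riesz transforms}\label{sec:Riesz}

Let $l=|\alpha|\ge1$. Testing on Hermite polynomials, one finds
\begin{equation}\label{eq:adjoint}
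 R_\alpha^*g=\frac1{\Gamma(l/2)}\int_0^\infty t^{l/2-1}W_t\,dt,\qquad
 W_t=e^{-lt}(\partial^*)^\alpha e^{-t\cL}g,
\end{equation}
and $\partial_tW=-\cL W$. If $|g|\le1$, then \eqref{eq:grad} shows that
$W$ satisfies \eqref{eq:W}.

\begin{theorem}\label{thm:Riesz}
Let $1\le|\alpha|\le k$. Then $R_\alpha$ extends from $L^2$ to a bounded
operator from $H^1_k$ to $L^1$, and $R_\alpha^*$ is bounded from
$L^\infty$ to $\BMO_k$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:dual} and the density of $L^2$ in $H^1_k$, the
second assertion implies the first. Let $|g|\le1$, and let $B=B(c,r)$
be admissible. In view of Lemma~\ref{lem:core}, we only need to prove
that
\[
 \|Ug\|_{L^2(B)}\lesssim\gamma(B)^{1/2},\qquad
 Ug=\int_0^{r^2}t^{l/2-1}W_t\,dt.
\]
We have $U=\omega(\cL)R_\alpha^*$, where
$\omega(\lambda)=\lambda^{l/2}\int_0^{r^2}t^{l/2-1}e^{-t\lambda}dt$ lies
between $0$ and $\Gamma(l/2)$. Hence
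$\|U(g\one_{4B})\|_2\lesssim\gamma(4B)^{1/2}\lesssim\gamma(B)^{1/2}$.

Now suppose that $g$ vanishes on $4B$. For $x\in B$ and $t\le r^2$ we
have $|x|\le2/r$, and so $|e^{-t}x-x|\le2r$. Thus only the points with
$|y|\ge r/\sigma_t$ contribute to \eqref{eq:grad}, and
\[
 |W_t(x)|\lesssim\sigma_t^{-l}\int_{|y|\ge r/\sigma_t}(1+|y|)^l\,d\gamma(y)
 \lesssim t^{(1-l)/2}r^{-1}.
\]
Integration in $t$ gives $|Ug|\lesssim1$ on $B$.
\end{proof}

We now show that the conditions defining our atoms are forced, in the
limit $|c|\to\infty$, by the estimate just proved. Call a function $a$
\emph{normalized on $B$} if it is supported in $B$ and
$\|a\|_2\le\gamma(B)^{-1/2}$.

\begin{lemma}\label{lem:limit}
Let $|c_\nu|\to\infty$, and let $a_\nu$ be normalized on $B_{c_\nu}$.
Suppose that $\sup_\nu\|R_\alpha a_\nu\|_1<\infty$ whenever
$|\alpha|=k$. If $p_\nu\in\cP_k(c_\nu)$ and $|p_\nu|\le1$ on
$B_{c_\nu}$, then $\langle a_\nu,p_\nu\rangle\to0$.
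\end{lemma}

\begin{proof}
It is enough to prove convergence along a subsequence of any given
subsequence. The span of the transforms of order $k$ is rotation
invariant, so we may assume that $c_\nu=e_1/\rho$, where
$\rho=\rho(c_\nu)\to0$. Let $R=\partial_1^k\cL^{-k/2}$.

Denote by $A_\nu\,d\zeta$ and $\mu_\nu$ the images of the measures
$a_\nu\,d\gamma$ and $Ra_\nu\,d\gamma$ under
$x\mapsto\zeta=(x-c_\nu)/\rho$. The $A_\nu$ are bounded in
$L^2(B_0,d\zeta)$, and the $\mu_\nu$ have bounded total variation. We
may thus assume that $A_\nu\to A$ weakly and that $\mu_\nu\to\mu$
vaguely, with $\mu$ finite. We may also assume that $p_\nu\to p$ as
polynomials in $\zeta$. The limit $p$ contains only monomials with
$d(\alpha)\le k$, and we must show that $\int Ap\,d\zeta=0$.

Put $e_\eta(x)=e^{i\eta\cdot\zeta}$, so that
$\widehat{\mu_\nu}(\eta):=\int e^{i\eta\cdot\zeta}d\mu_\nu
=\langle a_\nu,R^*e_\eta\rangle$. By \eqref{eq:Mehler},
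\[
 e^{-t\cL}e_\eta=\exp\Bigl(ie^{-t}\eta\cdot\zeta
 -i\frac{1-e^{-t}}{\rho^2}\eta_1-\frac{\sigma_t^2}{4\rho^2}|\eta|^2\Bigr),
 \qquad\rho\,\partial_1^*=2+2\rho^2\zeta_1-\partial_{\zeta_1}.
\]
Fix $\eta\ne0$, and substitute $t=\rho^2s$ in \eqref{eq:adjoint}. For
$|\zeta|\le1$, the range $t\ge1$ contributes
$O_\eta(\rho^{-k}e^{-|\eta|^2/(8\rho^2)})$. In the range $t\le1$, the
integrand is $O_\eta(s^{k/2-1}e^{-s|\eta|^2/8})$. Therefore, uniformly
for $|\zeta|\le1$,
\[
 R^*e_\eta\longrightarrow(2-i\eta_1)^k\Lambda(\eta)^{-k/2}e^{i\eta\cdot\zeta},
 \qquad\Lambda(\eta)=i\eta_1+\tfrac12|\eta|^2.
\]
The $\widehat{\mu_\nu}$ are uniformly bounded and converge to
$\widehat\mu$ as distributions. It follows that
\[
 \widehat\mu(\eta)=(2-i\eta_1)^k\Lambda(\eta)^{-k/2}\widehat A(\eta),\qquad\eta\ne0.
\]
As $\widehat\mu$ is continuous, $\Lambda^{-k/2}\widehat A$ has a limit
$\kappa$ at the origin. Hence
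\[
 \lim_{\varepsilon\to0+}\varepsilon^{-k}\widehat A(\varepsilon^2\eta_1,\varepsilon\eta')
 =\kappa\bigl(i\eta_1+\tfrac12|\eta'|^2\bigr)^{k/2}.
\]
So the Taylor coefficients of the entire function $\widehat A$ with
$d(\alpha)<k$ vanish, and the terms with $d(\alpha)=k$ add up to the
right-hand side.

If $k$ is odd, these terms vanish for $\eta'=0$. Then $\kappa=0$ and
$\int Ap\,d\zeta=0$. If $k=2j$, we obtain
\[
 \int Ap\,d\zeta=\kappa\bigl(\partial_{\zeta_1}-\tfrac12\Delta_{\zeta'}\bigr)^jp(0)
 =\kappa\bigl(\partial_{\zeta_1}-\tfrac12\Delta_\zeta\bigr)^jp(0),
\]
because the additional terms are derivatives with $d(\alpha)>k$. By
\eqref{eq:rescale}, the last expression is
$\kappa\lim_\nu(\rho^2\cL)^jp_\nu(c_\nu)=0$.
\end{proof}

\begin{theorem}\label{thm:optimal}
Let $k\ge1$.
\begin{enumerate}[label=\rm(\roman*)]
\item For each $c$, let $V_c$ be a subspace of $L^2(B_c)$. Suppose that
$\|R_\alpha a\|_1\le C$ for $|\alpha|=k$, for all $c$ and all $a$ which
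are normalized on $B_c$ and annihilate $V_c$. Then
$\dim V_c\ge\dim\cP_k(c)$ for all sufficiently large $|c|$.
\item If $n\ge2$ and $l>k$, then some Riesz transform of order $l$ is
unbounded from $H^1_k$ to $L^1$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\dim V_c<\dim\cP_k(c)$, there is $p\in\cP_k(c)$ with
$\sup_{B_c}|p|=1$ such that $\overline p\one_{B_c}$ annihilates $V_c$.
The function $a=\overline p\one_{B_c}/\gamma(B_c)$ is normalized on
$B_c$, and $\langle a,p\rangle\gtrsim1$ by \eqref{eq:local} and the
equivalence of norms on polynomials of bounded degree. By
Lemma~\ref{lem:limit}, this cannot happen for arbitrarily large $|c|$.
This proves (i).

For $n\ge2$, the space $\cQ_{i+1}(c)$ has the monomial $z_2^{i+1}$ in
addition to those of $\cQ_i(c)$. If $i+1$ is even, it also has
$z_1^{(i+1)/2}$, and $\cP_{i+1}(c)$ has codimension at most one in it.
Thus $\dim\cP_i(c)$ increases strictly with $i$. Part (ii) follows from
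(i), applied to the order $l$ and $V_c=\cP_k(c)$.
\end{proof}

\section{A characterization by Riesz transforms}\label{sec:char}

We first define the transforms of orders one and two on all of $L^1$.
Let $\psi\in C_c^\infty$ be supported in a compact set $K$ and satisfy
$\int\psi\,d\gamma=0$. For $t\ge1$ and $v=e^{-t}x$, the kernel in
\eqref{eq:Mehler} is
$(\pi\sigma_t^2)^{-n/2}e^{-|y-v|^2/\sigma_t^2}$. For $y\in K$ it is
$O_K(e^{-|v|^2/2})$, and it differs from $\gamma(y)$ by
$O_K(|v|+e^{-2t})$. Therefore
\[
 |e^{-t\cL}\psi(x)|\le C_K\|\psi\|_\infty
 \bigl(e^{-2t}+\min\{e^{-t}|x|,\exp(-\tfrac12e^{-2t}|x|^2)\}\bigr),\qquad t\ge1.
\]
The integral of the right-hand side in $t$ is bounded independently of
$x$. Hence
\begin{equation}\label{eq:test}
 \|\cL^{-1/2}\psi\|_\infty+\|\cL^{-1}\psi\|_\infty\le C_K\|\psi\|_\infty.
\end{equation}
For $f\in L^1$ and $|\alpha|=1,2$, we can thus define the distribution
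$R_\alpha f$ by
\[
 \langle R_\alpha f,\varphi\rangle
 =\langle f,\cL^{-|\alpha|/2}(\partial^*)^\alpha\varphi\rangle,\qquad\varphi\in C_c^\infty.
\]
On $H^1_2$ this agrees with the extension in Theorem~\ref{thm:Riesz},
since both depend continuously on $f$ and they agree on $L^2$.

\begin{theorem}\label{thm:char}
A function $f\in L^1$ belongs to $H^1_2$ if and only if
$R_\alpha f\in L^1$ for $|\alpha|=1,2$. Moreover,
\[
 \|f\|_{H^1_2}\simeq N(f):=\|f\|_1+\sum_{1\le|\alpha|\le2}\|R_\alpha f\|_1.
\]
\end{theorem}

Theorem~\ref{thm:Riesz} gives $N(f)\lesssim\|f\|_{H^1_2}$. For the
converse, we fix $f$ with $N=N(f)<\infty$. Since $1\in H^1_2$ and
$R_\alpha1=0$, we may assume that $\int f\,d\gamma=0$. The second order
transforms will provide the cancellation, and the first order
transforms the local regularity.

\begin{lemma}\label{lem:u}
There is $u\in W^{2,1}_{\rm loc}$ with $\cL u=f$ and
$\sum_{i=0}^2\|\rho^{i-2}\nabla^iu\|_1\lesssim N$.
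\end{lemma}

\begin{proof}
Fix $\psi_0\in C_c^\infty(B_0)$ with $\int\psi_0\,d\gamma=1$, and define
a distribution $u$ by
\[
 \langle u,\psi\rangle=\Bigl\langle f,\cL^{-1}\Bigl(\psi-\psi_0\int\psi\,d\gamma\Bigr)\Bigr\rangle.
\]
Then $\cL u=f$, and $\partial^\alpha u=R_\alpha f\in L^1$ for
$|\alpha|=2$. In particular $u\in W^{2,1}_{\rm loc}$. By
\eqref{eq:test}, $\|u\|_{L^1(2B_0)}\lesssim N$, and hence also
$\|\nabla u\|_{L^1(2B_0)}\lesssim N$.

For $v\in W^{1,1}_{\rm loc}$ and $s\in\{0,1\}$, we have
\[
 \|\rho^{-s-1}v\|_1\lesssim\|\rho^{-s}\nabla v\|_1+\|v\|_{L^1(2B_0)}.
\]
Indeed, for almost every unit vector $\omega$ and $r\ge2$,
\[
 |v(r\omega)|\le\int_1^2|v(t\omega)|\,dt+\int_1^r|\nabla v(t\omega)|\,dt,
\]
and $\int_t^\infty r^{n+s}e^{-r^2}dr\lesssim t^{n+s-1}e^{-t^2}$ for
$t\ge1$. We apply this inequality first to $\nabla u$ with $s=0$ and
then to $u$ with $s=1$.
\end{proof}

For $0<r\le\infty$ and $1\le j\le n$, define
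\[
 T_j^r=\pi^{-1/2}\int_0^{r^2}t^{-1/2}\partial_je^{t\Delta/2}\,dt.
\]
Thus $T_j^\infty$ is a multiple of the classical Riesz transform. We
write $\|\cdot\|_{\mathcal M}$ for the total variation of a measure.

\begin{lemma}\label{lem:localRiesz}
The distributions $T_j^{\rho_Q}(\gamma\varphi_Qf)$, $Q\in\cW$, are
finite measures, and
\[
 \sum_{Q\in\cW}\|T_j^{\rho_Q}(\gamma\varphi_Qf)\|_{\mathcal M}\lesssim N.
\]
\end{lemma}

\begin{proof}
Let $g\in C_c^\infty$ with $|g|\le1$, and let
$W_t=e^{-t}\partial_j^*e^{-t\cL}g=e^{-t\cL}\partial_j^*g$. Put
$\phi(t,x)=(\pi t)^{-1/2}\chi(t(1+|x|^2))$. By \eqref{eq:adjoint},
\[
 R_{e_j}^*g=V_0+V,\qquad V=\int_0^\infty\phi W_t\,dt,\qquad
 V_0=\int_0^\infty\bigl((\pi t)^{-1/2}-\phi\bigr)W_t\,dt.
\]
The function $V_0$ is bounded, because
$|W_t|\le\|\partial_j^*g\|_\infty$. By \eqref{eq:test}, $V$ is bounded
too. In the rest of the proof, $\rho=\rho(x)$.

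Integration by parts in $t$ gives
\[
 \cL V=\int_0^\infty\bigl((\partial_t\phi+\cL\phi)W_t-\nabla\phi\cdot\nabla W_t\bigr)\,dt.
\]
On the support of $\phi$ we have $t\gtrsim\rho^2$,
$|\partial_t\phi|\lesssim t^{-3/2}$ and
$|\nabla^iW_t|\lesssim e^{-t}\rho^{-1-i}$. The functions $\cL\phi$ and
$\nabla\phi$ vanish unless $t\simeq\rho^2$, and they are $O(\rho^{-1})$
and $O(1)$ respectively. Hence $|\cL V|+|\nabla V|\lesssim\rho^{-2}$.

Let $\chi_R(x)=1-\chi(|x|/R)$. The functions $\cL\chi_R$ and
$\nabla\chi_R$ are uniformly bounded for $R\ge1$ and vanish for
$|x|<R$. By Lemma~\ref{lem:u}, we may let $R\to\infty$ in the identity
$\langle f,\chi_RV\rangle=\langle u,\cL(\chi_RV)\rangle$. This yields
$|\langle f,V\rangle|=|\langle u,\cL V\rangle|\lesssim N$. Since
$|\langle f,R^*_{e_j}g\rangle|\le N$, we conclude that
$|\langle f,V_0\rangle|\lesssim N$.

Next we compare $V_0$ with a Euclidean operator. By \eqref{eq:Mehler},
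\[
 \partial_je^{-t\cL}g(x)=e^{-t}(\partial_je^{s\Delta/2}g)(e^{-t}x),\qquad
 s=\tfrac12\sigma_t^2=t+O(t^2).
\]
Recall that $|\nabla^ie^{s\Delta/2}g|\lesssim s^{-i/2}$. For
$t\le2\rho^2$, replacing $e^{-t}x$ by $x$ therefore costs $O(|x|)$,
while replacing $s$ by $t$ and $e^{-t}$ by $1$ costs $O(t^{1/2})$. Also
$|x_je^{-t\cL}g|\le\rho^{-1}$. Consequently,
\[
 W_t(x)=-\partial_je^{t\Delta/2}g(x)+O(\rho^{-1}),\qquad t\le2\rho^2.
\]
A range $t\simeq\rho^2$ contributes $O(1)$ to $V_0$ and to $T_j^rg$. It
follows that $V_0(x)=-T_j^{\rho(x)}g(x)+O(1)$.

We apply this to a finite sum $g=\sum\varphi_Qg_Q$, where
$g_Q\in C_c^\infty$ and $|g_Q|\le1$. For all $x$ and $y$,
\[
 \sum_Q|\varphi_Q(x)-\varphi_Q(y)|\lesssim|x-y|/\rho(x).
\]
Hence
$\partial_je^{t\Delta/2}g(x)=\sum\varphi_Q(x)\partial_je^{t\Delta/2}g_Q(x)+O(\rho^{-1})$.
Since $\rho_Q\simeq\rho$ on $D_Q$, we obtain
$V_0=-\sum\varphi_QT_j^{\rho_Q}g_Q+O(1)$. Therefore
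\[
 \Bigl|\sum_Q\int\gamma\varphi_Qf\,T_j^{\rho_Q}g_Q\,dx\Bigr|\lesssim N.
\]
As $T_j^r$ is antisymmetric and the $g_Q$ are arbitrary, the lemma
follows.
\end{proof}

We need three classical facts. First, if $F\in L^1(dx)$ and all
$T_j^\infty F$ are finite measures, then these measures are absolutely
continuous, $F\in H^1(\R^n)$, and
$\|F\|_{H^1(\R^n)}\simeq\|F\|_{L^1(dx)}+\sum_j\|T_j^\infty F\|_{\mathcal M}$
\cite[Chapter~VII, \S3.2]{St}. Second, the dual of $H^1(\R^n)$ is
$\BMO(\R^n)$~\cite{FS}. Third, a function of bounded mean oscillation
on a ball extends to an element of $\BMO(\R^n)$ with comparable
seminorm~\cite{J}; by scaling, the constant is independent of the ball.

\begin{proof}[Proof of Theorem~\ref{thm:char}]
For $Q\in\cW$, put $f_Q=\cL(\varphi_Qu)$, $F_Q=\gamma f_Q$ and
$N_Q=\sum_{i=0}^2\|\rho^{i-2}\nabla^iu\|_{L^1(D_Q)}$. Then
$f=\sum f_Q$ and $\sum N_Q\lesssim N$. We can write
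\[
 F_Q=\gamma\varphi_Qf+E_Q=\operatorname{div}Y_Q,
\]
where $E_Q=\gamma(u\cL\varphi_Q-\nabla\varphi_Q\cdot\nabla u)$ and
$Y_Q=-\frac12\gamma\nabla(\varphi_Qu)$. Direct differentiation gives
\[
 \|F_Q\|_{L^1(dx)}+\rho_Q\|\nabla E_Q\|_{L^1(dx)}
 +\rho_Q^{-1}\|Y_Q\|_{L^1(dx)}\lesssim N_Q.
\]
We split
\[
 T_j^\infty F_Q=T_j^{\rho_Q}(\gamma\varphi_Qf)+T_j^{\rho_Q}E_Q
 +(T_j^\infty-T_j^{\rho_Q})\operatorname{div}Y_Q.
\]
The $L^1(dx)$ norms of the last two terms are at most a constant times
\[
 \int_0^{\rho_Q^2}t^{-1/2}\,dt\,\|\nabla E_Q\|_{L^1(dx)}
 +\int_{\rho_Q^2}^\infty t^{-3/2}\,dt\,\|Y_Q\|_{L^1(dx)}\lesssim N_Q.
\]
By Lemma~\ref{lem:localRiesz}, $F_Q\in H^1(\R^n)$ and
$\sum_Q\|F_Q\|_{H^1(\R^n)}\lesssim N$. It remains to prove that
$f_Q\in H^1_2$, with
\begin{equation}\label{eq:piece}
 \|f_Q\|_{H^1_2}\lesssim\|F_Q\|_{H^1(\R^n)}+N_Q.
\end{equation}

Let $F^\varepsilon\in C_c^\infty(2D_Q)$ be Euclidean mollifications of
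$F_Q$. They converge to $F_Q$ in $H^1(\R^n)$. Let
$\|g\|_{\BMO_2}\le1$, and write $g=h+G$ as in Lemma~\ref{lem:split}. By
\eqref{eq:local}, $h$ has bounded mean oscillation on $2D_Q$ for
Lebesgue measure. Thus
\[
 \Bigl|\int Fh\,dx\Bigr|\lesssim\|F\|_{H^1(\R^n)}
 \qquad\text{for }F\in C_c^\infty(2D_Q)\cap H^1(\R^n).
\]
Also $|G|\le C_Q$ on $2D_Q$, with $C_Q$ independent of $g$. By
\eqref{eq:norming}, the functions $F^\varepsilon/\gamma$ form a Cauchy
family in $H^1_2$. Their limit in $L^1$ is $f_Q$, so $f_Q\in H^1_2$.
Finally, uniformly in $g$,
\[
 \int F^\varepsilon G\,dx\longrightarrow\langle f_Q,G\rangle
 =\langle\varphi_Qu,\cL G\rangle,
\]
and the limit is $O(N_Q)$ by Lemma~\ref{lem:split}(iv). Another
application of \eqref{eq:norming} gives \eqref{eq:piece}. Summing over
$Q$, we obtain $\|f\|_{H^1_2}\lesssim N$.
\end{proof}

\begin{remark}
The second order transforms cannot be omitted, as the test function
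of~\cite{BL} shows. Let $\varphi\ge0$ be supported in $B_c$, with
$\int\varphi\,d\gamma=1$ and
$|\nabla^i\varphi|\lesssim\rho(c)^{-i}/\gamma(B_c)$. Put
$f=\rho(c)\cL^{1/2}\varphi$. Since
$\|\cL^{1/2}\varphi\|_1^2\lesssim\|\varphi\|_1\|\cL\varphi\|_1$, we have
$\|f\|_1+\sum_j\|R_{e_j}f\|_1\lesssim1$. On the other hand,
$g=|x|^2-n/2$ satisfies $|g|_*<\infty$ and $\cL g=2g$. Hence, for every
$k$ and large $|c|$,
\[
 \|f\|_{H^1_k}\gtrsim\langle f,g\rangle=\sqrt2\rho(c)\langle\varphi,g\rangle\simeq|c|.
\]
\end{remark}

\section{Other Gaussian Hardy spaces}\label{sec:other}

Let $j\ge1$. An \emph{$X^j$-atom} is a function which is normalized on
an admissible ball $B$ and annihilates every $v$ such that $\cL^jv$ is
constant in a neighbourhood of $\overline B$. Let $X^j$ be the
corresponding atomic space. Its elements have mean zero. For $j=1$ it
is the space of~\cite{Br}, and for $j=2$ it is that of~\cite{BDS}. For
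$j\ge3$ it contains the space of~\cite{BDS}, whose atoms carry the
additional factor $r_B^{j-2}$ in the size condition.

\begin{theorem}\label{thm:X}
For every $j\ge1$,
\[
 \cH_{2j+2}\hookrightarrow X^j\oplus\C\hookrightarrow H^1_{2j}.
\]
Consequently, $R_\alpha$ is bounded from $X^j$ to $L^1$ for
$1\le|\alpha|\le2j$, and Theorem~\ref{thm:interp} applies to
$Y=X^j\oplus\C$.
\end{theorem}

\begin{proof}
Let $a$ be an $X^j$-atom on $B=B(c,r)$, and let $u=\cL^{-j}a$. We recall
from~\cite{Br,BDS} that $u$ is supported in $\overline B$ and that
$\|u\|_2\lesssim r^{2j}\|a\|_2$. Indeed, if $\psi\in C_c^\infty$ is
supported outside $\overline B$, then $\cL^j\cL^{-j}\psi$ is constant
near $\overline B$, whence $\langle u,\psi\rangle=0$. The norm bound
follows by applying the Friedrichs inequality on $B$ to
$u,\cL u,\dots,\cL^{j-1}u$. If $\|g\|_{\BMO_{2j}}\le1$ and $g=h+G$ as in
Lemma~\ref{lem:split}, then
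\[
 |\langle a,g\rangle|\le|\langle a,h\rangle|+|\langle u,\cL^jG\rangle|
 \lesssim1+r^{2j}\rho(c)^{-2j}\lesssim1.
\]
By \eqref{eq:norming}, this proves the second embedding.

For the first, put $J=j+1$, and let $a$ be an $\cH_{2J}$-atom on
$B=B(c,r)$. Set $f=a-\int a\,d\gamma$, $u=\cL^{-J}f$ and
$\tau=\min\{r,\rho\}$. We claim that
\begin{equation}\label{eq:weighted}
 \|\tau^{-2J}u\|_1\lesssim1.
\end{equation}
For $B=B_0$ this follows from the Cauchy--Schwarz inequality. Otherwise
$f=a$. Let $|F|\le\tau^{-2J}\le r^{-2J}+|x|^{2J}$. By \eqref{eq:grad},
$|\nabla^ie^{-t\cL}F|\lesssim r^{-2J}t^{-i/2}$ on $B$. Taylor's formula
and the vanishing moments of $a$ then give
\[
 |\langle u,F\rangle|\lesssim\int_0^\infty t^{J-1}|\langle a,e^{-t\cL}F\rangle|\,dt
 \lesssim r^{-2J}\int_0^\infty t^{J-1}\min\{1,(r^2/t)^{J+1/2}\}\,dt\lesssim1,
\]
which proves \eqref{eq:weighted}.

Now write $f=\sum_{Q\in\cW_\tau}\cL^J(\varphi_Qu)$. Each term is
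supported in $D_Q$ and annihilates every $v$ with $\cL^Jv=0$ near
$\overline{D_Q}$. It is therefore a multiple of an $X^j$-atom. When
$2D_Q$ is rescaled to the unit ball, $\tau(c_Q)^2\cL$ becomes a uniformly
elliptic operator whose coefficients have uniformly bounded
derivatives. The interior estimates for its $J$th power give
\[
 \gamma(D_Q)^{1/2}\|\cL^J(\varphi_Qu)\|_2\lesssim
 \gamma(D_Q)^{1/2}\|f\|_{L^2(2D_Q)}+\|\tau^{-2J}u\|_{L^1(2D_Q)}.
\]
Every ball $2D_Q$ which meets $B$ lies in $2B$. By bounded overlap, the
first terms on the right have sum at most a constant times
$\gamma(2B)^{1/2}\|a\|_2+\|a\|_1\lesssim1$. The second terms have
bounded sum by \eqref{eq:weighted}. Hence $\|f\|_{X^j}\lesssim1$.
\end{proof}

We close with the maximal Hardy space of~\cite{Po}. It is the
completion of $C_c^\infty$ in the norm $\|\mathcal M_bf\|_1$, for a
suitable $b>0$, where
\[
 \mathcal M_bf(x)=\sup\{|e^{-t^2\cL}f(y)|:|y-x|<t<b\rho(x)\}.
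\]
This norm imposes no cancellation at the scale $\rho$.

\begin{proposition}\label{prop:maximal}
For no $b>0$ does the estimate
$\|\partial_1\cL^{-1/2}f\|_1\le C\|\mathcal M_bf\|_1$ hold for all
$f\in C_c^\infty$.
\end{proposition}

\begin{proof}
Let $c=se_1$ with $s\ge2$. Choose $0\le f\in C_c^\infty(B_c)$ with
$\int f\,d\gamma=1$ and $f\lesssim1/\gamma(B_c)$. Since
$\partial_1^*1=2x_1$ and $\cL x_1=x_1$,
\[
 \|\partial_1\cL^{-1/2}f\|_1\ge\langle\partial_1\cL^{-1/2}f,1\rangle
 =\langle f,2x_1\rangle\ge s.
\]
It suffices to show that $\|\mathcal M_bf\|_1$ is bounded independently
of $s$. The constants below depend on $b$.

For any fixed $K$, the integral over $KB_c$ is bounded, because
$\mathcal M_bf\le\|f\|_\infty$. Let $x\notin KB_c$ and
$|y-x|<t<b\rho(x)$. By the symmetry of the semigroup,
\[
 \gamma(y)e^{-t^2\cL}f(y)=(\pi\sigma_{t^2}^2)^{-n/2}
 \int\exp\bigl(-|y-e^{-t^2}y'|^2/\sigma_{t^2}^2\bigr)f(y')\,d\gamma(y').
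\]
Here $\gamma(y)\simeq\gamma(x)$, $\sigma_{t^2}\simeq t$ and
$|e^{t^2}y-x|\lesssim\rho(x)$. If $K$ is large enough, then
\eqref{eq:local} shows that $|x-c|$ exceeds a large multiple of both
$\rho(x)$ and $\rho(c)$. Thus $|y-e^{-t^2}y'|\gtrsim|x-c|$ for
$y'\in B_c$, and
\[
 \gamma(x)\mathcal M_bf(x)\lesssim\rho(x)|x-c|^{-n-1}.
\]
We have $\rho(x)\le2\rho(c)$ for $|x-c|\le1$, and $\rho(x)\le1$
everywhere. The Lebesgue integral of the right-hand side over the
complement of $KB_c$ is therefore bounded independently of $s$.
\end{proof}

\end{document}
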